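\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremmain}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Cub}{\mathrm{Cub}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\crr}{\mathrm{cr}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}

\begin{document}

\title{Marked length spectral rigidity for cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: We prove that a cocompact, non-elementary action on a locally finite, essential, hyperplane-essential $\CAT(0)$ cube complex is determined by its combinatorial translation lengths. The group need not be hyperbolic, and the complex may have free faces and may be a product.

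\section{Introduction}

Let a group $\Gamma$ act by cubical automorphisms on a $\CAT(0)$ cube complex $X$, and let $d_X$ be the combinatorial metric on the vertices. The {\em marked length spectrum} of the action is the function
\[ \ell_X(g)=\lim_{n\to\infty}\tfrac1n\, d_X(o,g^no), \qquad g\in\Gamma, \]
where $o$ is any vertex. The complex is {\em essential} if no half-space lies in a bounded neighborhood of its hyperplane. It is {\em hyperplane-essential} if each hyperplane is an essential cube complex in its own right. The action is {\em non-elementary} if it has no finite orbit in the visual compactification. Let $\Cub(\Gamma)$ be the class of cocompact, non-elementary actions of $\Gamma$ on locally finite, essential, hyperplane-essential $\CAT(0)$ cube complexes. We show that this class is spectrally rigid.

\begin{theoremmain}
If $X,Y\in\Cub(\Gamma)$ and $\ell_X=\ell_Y$, then there is a unique $\Gamma$--equivariant cubical isomorphism $X\to Y$.
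\end{theoremmain}

The hypotheses are mild. A group that acts properly and cocompactly on a $\CAT(0)$ cube complex also does so on an essential, hyperplane-essential one \cite{CS,HT}. Such an action is non-elementary unless the group is finite or virtually has $\mathbb Z$ as a direct factor \cite{PS}.

Without these hypotheses the conclusion fails. Attaching a free edge at every vertex does not change $\ell_X$, and \cite{BF2} gives essential counterexamples that are not hyperplane-essential. The diagonal action on $X\times X$, which is not cocompact, has the same spectrum as the action on the cubical subdivision of $X$ \cite{BF1}. The infinite dihedral group has two actions on the line with the same spectrum, one reflecting in vertices and the other in midpoints of edges.

Spectral rigidity for trees is due to Culler and Morgan \cite{CuM}, and Charney and Margolis \cite{ChM} treated two-dimensional right-angled Artin groups. The strongest results we know of are two theorems of Beyrer and Fioravanti. The first \cite{BF1} applies to irreducible complexes with no free faces, and it allows actions that are not cocompact. The second \cite{BF2} applies to essential, hyperplane-essential complexes when $\Gamma$ is hyperbolic and acts properly and cocompactly. With free faces and without hyperbolicity, the method of \cite{BF1} gives an isometry between two sets of special vertices, and it is asked there whether these sets can be empty. As far as we know, rigidity in this generality has remained open. The Main Theorem contains the second theorem and the cocompact case of the first. It also removes irreducibility.

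Our approach has a parallel in the work of Bankovic and Leininger on flat surfaces \cite{BL}. They attach a current to each flat metric and then argue with its {\em support}: a cone point is detected by two elements of the support with no other element between them. A cube complex also has a current, which counts the hyperplanes that induce each partition of the boundary. On a surface, Otal's theorem \cite{Otal} shows at the outset that equal spectra give equal currents. Here a theorem of \cite{BF1} gives only equal cross ratios, and in a cross ratio the contributions of crossing hyperplanes cancel. We therefore work with the {\em difference} of the two currents. Using the stabilizer of a hyperplane and Neumann's covering lemma, we isolate a part of its support in which no cancellation of this kind occurs. In that part, two pairs of points with as little of the support as possible between them detect a single wall. The idea of starting from a maximal hyperplane comes from \cite{BF2}, where maximality refers to limit sets in the Gromov boundary.

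Section~\ref{sec:cubes} collects facts about hyperplanes and regular points, and Section~\ref{sec:currents} defines the current. In Section~\ref{sec:gaps} we show that the spectrum of an irreducible complex determines its current. Section~\ref{sec:products} reduces products to their factors, and Section~\ref{sec:end} proves the Main Theorem. Section~\ref{sec:questions} contains a conjecture and a question.

\section{Cube complexes and their hyperplanes}\label{sec:cubes}

\subsection{Half-spaces}

We refer to \cite{Sageev,Roller,CS} for background. Fix $X\in\Cub(\Gamma)$. It is finite dimensional and has finitely many orbits of cubes. We regard a half-space $\hh$ as a set of vertices, write $\hh^*$ for its complement, and write $\partial\hh$ for its hyperplane. A hyperplane {\em meets} $\hh$ if it separates two vertices of $\hh$. Two hyperplanes {\em cross} if all four intersections of their half-spaces are nonempty. These intersections are their {\em quadrants}.

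The vertices of a hyperplane $w$ are its dual edges. Two dual edges in the same $\Gamma$--orbit are in the same $\Stab(w)$--orbit, so $\Stab(w)$ acts cocompactly on $w$. For a vertex $x$ of $X$, the {\em gate} $p_w(x)$ is the vertex of $w$ nearest to $x$. It lies on the same side as $x$ of every hyperplane crossing $w$. Since gate maps are $1$--Lipschitz, hyperplane-essentiality says:
\begin{equation}\label{E:deep}
\text{if $v$ crosses $w$, then $w$ has points arbitrarily far from $v$ on both sides.}
\end{equation}
In particular, a bounded hyperplane crosses no other hyperplane.

Half-spaces $\kk\subsetneq\hh$ are {\em strongly separated} if no hyperplane crosses both $\partial\kk$ and $\partial\hh$. In that case
\begin{equation}\label{E:ss}
\text{no hyperplane meets both $\kk$ and $\hh^*$.}
\end{equation}
A {\em nest} is a sequence $\hh_1\supsetneq\hh_2\supsetneq\cdots$ of pairwise strongly separated half-spaces. The next theorem combines Proposition 2.6, the Flipping Lemma, Proposition 5.1 and the Double Skewering Lemma of Caprace and Sageev \cite{CS}.

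\begin{theorem}\label{T:CS}
Let $X\in\Cub(\Gamma)$.
\begin{enumerate}
\item[(a)] $X$ is canonically a finite product of irreducible complexes, and $\Gamma$ permutes the factors.
\item[(b)] For every half-space $\hh$ there is $g\in\Gamma$ with $g\hh^*\subset\hh$.
\item[(c)] If $X$ is irreducible, then it contains a nest.
\end{enumerate}
\end{theorem}

We also use the following lemma of B.~H.~Neumann \cite{Neumann}.

\begin{lemma}\label{L:Neumann}
A group is not a union of finitely many cosets of subgroups of infinite index.
\end{lemma}

\subsection{Regular points}

Suppose that $X$ is irreducible, and let $(\hh_n)$ be a nest. Any given edge lies in $\hh_n^*$ for large $n$. So by (\ref{E:ss}), any given hyperplane fails to meet $\hh_n$ for large $n$, and exactly one of its half-spaces contains almost all $\hh_n$. This choice of half-spaces is a point $a$ of the Roller boundary, and we write $a\in\hh$ for the chosen half-spaces. The points obtained in this way are the {\em regular points} of Fern\'os \cite{Fernos}.

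For large $n$, the half-space $\hh_n$ lies in any given half-space containing $a$, and it misses any given finite set of vertices and of regular points other than $a$. A hyperplane separating two points of a half-space, whether vertices or regular points, meets that half-space.

\begin{lemma}\label{L:tails}
Let $a\in\uu$ and $a'\in\uu'$ be distinct regular points. All but finitely many of the hyperplanes separating $a$ from $a'$ bound a half-space contained in $\uu$ or in $\uu'$.
\end{lemma}
\begin{proof}
Take a nest for $a$ with $\hh_1\subset\uu$ and a vertex $x\in\hh_2$. Choose $x'$ for $a'$ in the same way. Only finitely many hyperplanes separate $x$ from $x'$. Any other hyperplane separating $a$ from $a'$ separates $a$ from $x$ or $a'$ from $x'$. In the first case it meets $\hh_2$, so it does not meet $\hh_1^*$, and one of its half-spaces lies in $\hh_1$. The second case is the same.
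\end{proof}

\begin{lemma}\label{L:gate}
For every hyperplane $w$ and regular point $a$, there is a half-space containing $a$ on which $p_w$ is constant.
\end{lemma}
\begin{proof}
Take a nest for $a$. For large $n$, all edges dual to $w$ lie in $\hh_n^*$. A hyperplane crossing $w$ then meets $\hh_n^*$, so it does not meet $\hh_{n+1}$. Hence all vertices of $\hh_{n+1}$ have the same gate.
\end{proof}

We denote this constant by $p_w(a)$. The extended map $p_w$ is $\Stab(w)$--equivariant, and $a$ and $p_w(a)$ lie on the same side of every hyperplane crossing $w$. The second statement of the next lemma is a form of the sector lemma of \cite{BF2,Hagen}.

\begin{lemma}\label{L:fill}
Let $A$ be a nonempty $\Gamma$--invariant set of regular points. Every half-space contains infinitely many points of $A$, and every quadrant of two crossing hyperplanes contains a point of $A$.
\end{lemma}
\begin{proof}
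By Theorem~\ref{T:CS}(b), every half-space contains a point of $A$. Suppose that $w=\partial\hh$ crosses $\partial\kk$, and take $a\in A\cap\hh$. The stabilizer of $\hh$ acts cocompactly on $w$. By (\ref{E:deep}) it contains an element $h$ with $hp_w(a)\in\kk$, and then $ha\in\hh\cap\kk$.

It follows that $A$ has at least three points if some two hyperplanes cross. If none cross, then $X$ is a tree without leaves and is not a line, so it has three disjoint half-spaces and the same holds. Thus one side of each hyperplane contains two points of $A$. By Theorem~\ref{T:CS}(b), both sides do. Finally, if $A\cap\hh$ were finite, then a term of a nest would contain exactly one point of $A$.
\end{proof}

\subsection{Comparing hyperplanes}

Let $w$ and $u$ be hyperplanes, possibly of different complexes in $\Cub(\Gamma)$. Write $w\preceq u$ if the $\Stab(w)$--orbit of $u$ is finite. This means that $\Stab(u)$ contains a finite index subgroup of $\Stab(w)$, so $\preceq$ is transitive.

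\begin{lemma}\label{L:order}
Suppose that $w\preceq u$ are hyperplanes of the same complex. Then they do not cross. If moreover $u=gw$ for some $g\in\Gamma$, then $u\preceq w$.
\end{lemma}
\begin{proof}
Assume $u\ne w$. A subgroup preserving $u$ acts cocompactly on $w$, so $w$ lies in a bounded neighborhood of $u$. By (\ref{E:deep}), $u$ does not cross $w$, and every hyperplane crossing $w$ also crosses $u$. Hence $p_u$ induces an isometric embedding of the vertex set of $w$ into that of $u$, which moves points a bounded distance.

If $u=gw$, then $\phi=g^{-1}p_u$ embeds the vertex set of $w$ isometrically into itself. There are finitely many $\Stab(w)$--orbits of vertices, so there are $x$ and $k\ge1$ such that $x$ and $\phi^k(x)$ lie in the same orbit. Then $\phi^k$ injects each ball about $x$ into a ball of the same finite cardinality. So $\phi^k$ is onto, and so is $\phi$. Therefore $u$ lies in a bounded neighborhood of $w$. All $\Stab(u)$--translates of $w$ now pass within a bounded distance of one vertex, and by local finiteness there are finitely many of them.
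\end{proof}

\section{Wall currents}\label{sec:currents}

\subsection{The current of a cube complex}

Let $X\in\Cub(\Gamma)$ be irreducible, and let $A$ be a nonempty invariant set of regular points. A {\em wall} is a partition of $A$ into two nonempty {\em sides}. Two walls {\em cross} if all four intersections of their sides are nonempty. A wall has {\em type} $ab|a'b'$ if one side contains $a,b$ and the other contains $a',b'$.

By Lemma~\ref{L:fill}, each hyperplane $w$ induces a wall $\pi(w)$ whose sides are both infinite. Two hyperplanes cross if and only if their walls do. The {\em wall current} of $X$ is the $\Gamma$--invariant function
\[ L_X(\pi)=\#\{w \mid \pi(w)=\pi\}. \]
If $a,a',b,b'$ are distinct, then only finitely many hyperplanes separate both $a$ from $a'$ and $b$ from $b'$. To see this, apply Lemma~\ref{L:tails} with $\uu,\uu'$ missing $b,b'$. In particular $L_X$ takes finite values.

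The next proposition shows that inclusions of half-spaces can be read from the support of $L_X$. Call $A\cap\hh$ the {\em trace} of $\hh$.

\begin{proposition}\label{P:traces}
The half-spaces with a given trace form a finite set, totally ordered by inclusion. If $\hh$ and $\kk$ have different traces, then $\hh\subset\kk$ if and only if $A\cap\hh\subset A\cap\kk$.
\end{proposition}
\begin{proof}
Finiteness was shown above, and an inclusion of half-spaces gives an inclusion of traces. Suppose $A\cap\hh\subset A\cap\kk$. Then $\hh\cap\kk^*$ misses $A$, so the two hyperplanes do not cross. Both $\hh\cap\kk$ and $\hh^*\cap\kk^*$ contain points of $A$, and hence contain vertices. Thus $\hh\subset\kk$ or $\kk\subset\hh$. The second inclusion forces the traces to be equal.
\end{proof}

\subsection{Lengths and cross ratios}

For a function $m$ on walls, let $m(ab|a'b')$ be its sum over the walls of type $ab|a'b'$. This will be a finite sum for all the functions we consider. For distinct points of $A$ put
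\[ \crr_m(a,a',b,b')=m(ab|a'b')-m(ab'|a'b). \]
A wall contributes only if it separates both $a$ from $a'$ and $b$ from $b'$. For $m=L_X$ this is the cross ratio of \cite{BF1}, and we write $\crr_X$. We need the following result of Beyrer and Fioravanti \cite[Theorem D]{BF1}.

\begin{theorem}\label{T:BF}
Let $\Gamma$ act non-elementarily on locally finite, finite dimensional, irreducible $\CAT(0)$ cube complexes $X$ and $Y$, preserving no proper convex subcomplex of either cubical subdivision. If $\ell_X=\ell_Y$, then there are nonempty $\Gamma$--invariant sets of regular points of $X$ and of $Y$, and a $\Gamma$--equivariant bijection between them that preserves cross ratios.
\end{theorem}

In \cite{BF1} the length of $g$ is its minimal $\ell^1$ displacement, which equals $\ell_X(g)$ by \cite{Haglund}. The condition on subcomplexes holds in $\Cub(\Gamma)$, because essentiality and cocompactness make every orbit enter every half-space of the subdivision.

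From here to the end of Section~\ref{sec:gaps}, let $X,Y\in\Cub(\Gamma)$ be irreducible with $\ell_X=\ell_Y$. We identify the two sets in Theorem~\ref{T:BF} and call the result $A$. Then $L_X$ and $L_Y$ are functions on the same set of walls, and $\crr_X=\crr_Y$.

\begin{lemma}\label{L:topology}
If $a\in A$ lies in a half-space $\uu$ of $X$, then it lies in a half-space $\vv$ of $Y$ with $A\cap\vv\subset A\cap\uu$.
\end{lemma}
\begin{proof}
Fix distinct $b,c\in A\setminus\{a\}$. For $x\in A\setminus\{a,b,c\}$ we compare the values of
\[ \crr(a,b,x,c)=L(ax|bc)-L(ac|bx) \]
in the two complexes.

In $X$, shrink $\uu$ so that it misses $b$ and $c$, and take a half-space $\uu'\ni b$ missing $a$ and $c$. Suppose $x\notin\uu$. A hyperplane of type $ax|bc$ separates $a$ from $b$, and neither of its half-spaces lies in $\uu$ or $\uu'$. By Lemma~\ref{L:tails}, $\crr_X(a,b,x,c)\le M$ for a constant $M\geq 0$ independent of $x$.

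In $Y$, take a nest $(\kk_n)$ for $a$ with $b,c\notin\kk_1$, and suppose $x\in\kk_n$ with $n\ge2$. Then $L_Y(ax|bc)\ge n$. A hyperplane of type $ac|bx$ would meet both $\kk_2$ and $\kk_1^*$, so there is none. Thus $\crr_Y(a,b,x,c)\ge n$, and we may take $\vv=\kk_{M+2}$.
\end{proof}

\section{Gaps in the support}\label{sec:gaps}

Put $m=L_X-L_Y$. This function is $\Gamma$--invariant and $\crr_m=0$. We will show that $\supp(m)$ is empty.

\subsection{Families without crossings}

We first treat the case in which walls of the same sign do not cross. This is a version, for infinite sets, of the fact that a tree is determined by its quartets \cite{Buneman}.

\begin{proposition}\label{P:gap}
Let $\mu$ be the restriction of $m$ to some set of walls, extended by zero, and suppose $\crr_\mu=0$. Suppose that no two walls in $\mathcal S_+=\{\mu>0\}$ cross, and that no two walls in $\mathcal S_-=\{\mu<0\}$ cross. Then $\mu=0$.
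\end{proposition}
\begin{proof}
Write $\mu=\mu_+-\mu_-$, with $\mu_\pm\ge0$ supported on $\mathcal S_\pm$. For distinct points,
\[ \mu_+(ab|a'b')-\mu_+(ab'|a'b)=\mu_-(ab|a'b')-\mu_-(ab'|a'b). \]
Walls of these two types cross, so at most one term on each side is nonzero. Hence
\begin{equation}\label{E:between}
\mu_+(ab|a'b')=\mu_-(ab|a'b').
\end{equation}

Suppose $\mu\neq0$. By symmetry we may assume that there is a wall $\pi\in\mathcal S_+$, with sides $B$ and $B'$. Choose distinct $a,b\in B$ and $a',b'\in B'$ so as to minimize the number of walls of $\mathcal S_-$ that have type $ab|a'b'$. By (\ref{E:between}) there is at least one such wall $\sigma$.

Since $\sigma\ne\pi$, we may assume, after exchanging $B$ and $B'$, that some $x\in B$ lies on the same side of $\sigma$ as $a'$. Then $x\ne a$. Let $\tau\in\mathcal S_-$ have type $ax|a'b'$. If $\tau$ separated $b$ from $a$, then $a,b,x,a'$ would occupy the four intersections of the sides of $\sigma$ and $\tau$, and these walls would cross. So $\tau$ has type $ab|a'b'$. On the other hand, $\sigma$ does not have type $ax|a'b'$. Replacing $b$ by $x$ therefore lowers the number that was minimized, a contradiction.
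\end{proof}

\subsection{Isolating part of the support}

For a hyperplane $w$ of $X$ or $Y$, let $m_w$ be the restriction of $m$ to the walls with finite $\Stab(w)$--orbit.

\begin{proposition}\label{P:isolate}
If $w$ is unbounded, then $\crr_{m_w}=0$.
\end{proposition}
\begin{proof}
We may assume that $w$ is a hyperplane of $X$. Put $H=\Stab(w)$, and call a wall {\em periodic} if its $H$--orbit is finite. Fix distinct $a,a',b,b'\in A$. We will find $h\in H$ such that $a,a',hb,hb'$ are distinct and
\begin{equation}\label{E:isolate}
\crr_m(a,a',hb,hb')=\crr_{m_w}(a,a',b,b').
\end{equation}
The left side is zero, so this suffices.

For each $z\in\{a,a',b,b'\}$, use Lemma~\ref{L:gate} to choose a half-space of $X$ that contains $z$, misses the other three points, and has constant gate in $w$. Let $U_z$ be its trace. By Lemma~\ref{L:topology}, $U_z$ also contains the trace of a half-space of $Y$ containing $z$.

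Let $S$ be the set of walls in $\supp(m)$ that separate $a$ from $a'$ and have no side contained in $U_a$ or $U_{a'}$. Define $S'$ in the same way from $b,b'$. By Lemma~\ref{L:tails}, applied in both complexes, $S$ and $S'$ are finite. Let $H_0$ be a finite index subgroup of $H$ preserving both sides of each periodic wall in $S$. Consider the following finitely many equations in $h\in H$:
\begin{enumerate}
\item[(i)] $hp_w(z')=p_w(z)$, where $z\in\{a,a'\}$ and $z'\in\{b,b'\}$;
\item[(ii)] $h\sigma'=\sigma$, where $\sigma\in S$ is not periodic and $\sigma'\in S'$.
\end{enumerate}
The solution set of each is empty or is a coset of a subgroup of infinite index. For (i) this holds because $H$ acts cocompactly on the unbounded complex $w$. For (ii) it holds because $\sigma$ has an infinite orbit. By Lemma~\ref{L:Neumann}, some $h\in H_0$ satisfies none of the equations. Since (i) fails,
\[ hb,hb'\notin U_a\cup U_{a'} \qquad\text{and}\qquad h^{-1}a,h^{-1}a'\notin U_b\cup U_{b'}. \]
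In particular $a,a',hb,hb'$ are distinct.

Suppose that $\pi$ contributes to the left side of (\ref{E:isolate}). Each side of $\pi$ contains $hb$ or $hb'$, so $\pi\in S$. Each side of $h^{-1}\pi$ contains $h^{-1}a$ or $h^{-1}a'$, so $h^{-1}\pi\in S'$. Since (ii) fails, $\pi$ is periodic.

A wall that contributes to the right side is also a periodic member of $S$, since each of its sides contains $b$ or $b'$. Finally, $h$ preserves the sides of every periodic member of $S$, so such a wall contributes equally to both sides of (\ref{E:isolate}).
\end{proof}

\subsection{Equality of the currents}

\begin{theorem}\label{T:currents}
$L_X=L_Y$.
\end{theorem}
\begin{proof}
Let $\mathcal R$ be the set of hyperplanes of $X$ and $Y$ whose walls lie in $\supp(m)$. Walls with $m>0$ are induced by hyperplanes of $X$, and walls with $m<0$ by hyperplanes of $Y$.

Suppose that $\mathcal R$ has an unbounded member. We claim that there is an unbounded $w\in\mathcal R$ such that $u\preceq w$ for every unbounded $u\in\mathcal R$ with $w\preceq u$. Otherwise there would be an infinite sequence $w_1\preceq w_2\preceq\cdots$ in which no relation can be reversed. Two of its terms would lie in the same $\Gamma$--orbit, contrary to Lemma~\ref{L:order}.

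Let $u,u'$ be hyperplanes of the same complex whose walls lie in $\supp(m_w)$. Each wall is induced by finitely many hyperplanes, so $w\preceq u$ and $w\preceq u'$. If $u$ is bounded, then it crosses nothing. If it is unbounded, then $u\preceq w\preceq u'$, and by Lemma~\ref{L:order} it does not cross $u'$. Propositions~\ref{P:isolate} and~\ref{P:gap} now give $m_w=0$. This is impossible, since $\pi(w)\in\supp(m_w)$.

Hence every member of $\mathcal R$ is bounded and crosses nothing. Proposition~\ref{P:gap} applies to $m$ itself and gives $m=0$.
\end{proof}

\section{Products}\label{sec:products}

Now let $X,Y\in\Cub(\Gamma)$ be arbitrary, with $\ell_X=\ell_Y$. Write $X=X_1\times\cdots\times X_k$ and $Y=Y_1\times\cdots\times Y_l$ as in Theorem~\ref{T:CS}(a). Let $\Gamma_0$ be the finite index normal subgroup that preserves every factor.

Each factor belongs to $\Cub(\Gamma_0)$. Indeed, factors of essential complexes are essential, the hyperplanes of a factor are factors of hyperplanes, and the visual boundary of a factor embeds equivariantly in that of the product.

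Fix base vertices $o\in X$ and $o'\in Y$. For $g\in\Gamma_0$, let $|g|_Z$ be the displacement of the base vertex in $Z$, where $Z$ is $X$, $Y$ or a factor. Both $|g|$ and $\ell(g)$ are additive over the factors.

\subsection{Comparing distances}

The next proof uses the method of Abels, Margulis and Soifer \cite{AMS}.

\begin{proposition}\label{P:bounded}
The function $|g|_X-|g|_Y$ is bounded on $\Gamma_0$.
\end{proposition}
\begin{proof}
We find a finite set $F\subset\Gamma_0$ and a constant $C$ such that every $g\in\Gamma_0$ satisfies $\ell_X(gf)\ge|g|_X-C$ for some $f\in F$. Since $\ell_X(gf)=\ell_Y(gf)\le|g|_Y+|f|_Y$, this gives one bound. The other follows by symmetry.

Choose a nest $(\hh^i_n)_n$ in each $X_i$. The tuple $(\hh^1_n,\dots,\hh^k_n)$ is determined by a product of oriented edges, so two of these tuples lie in the same $\Gamma_0$--orbit. Thus there are $t\in\Gamma_0$ and half-spaces $\hh^i$ of $X_i$ such that $t\hh^i\subsetneq\hh^i$ are strongly separated for every $i$. The nests $(t^n\hh^i)$ and $((t^{-n}\hh^i)^*)$ define attracting and repelling regular points of $t$ in $X_i$.

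These points have infinite $\Gamma_0$--orbits by Lemma~\ref{L:fill}. Using Lemma~\ref{L:Neumann} repeatedly, choose conjugates $t_1,\dots,t_{2k+1}$ of $t$ whose attracting and repelling points are all distinct in each factor. Take terms far out in the corresponding nests, and let $f_s$ be a suitable power of $t_s$. In each factor we obtain strongly separated pairs $\pp_s'\subset\pp_s$ and $\qq_s'\subset\qq_s$ such that
\[ f_s\big((\qq_s')^*\big)=\pp_s', \]
and such that the half-spaces $\pp_s,\qq_s$ are pairwise disjoint and miss the base vertex. Put $F=\{f_1,\dots,f_{2k+1}\}$.

Let $g\in\Gamma_0$. In each factor, $g^{-1}o$ lies in at most one $\pp_s$ and $go$ lies in at most one $\qq_s$. So for some $s$ we have $g^{-1}o\notin\pp_s$ and $go\notin\qq_s$ in every factor. We drop the index $s$ and work in one factor $Z$. Fix vertices $x\in\qq'$ and $y\in\pp'$, independently of $g$.

The vertices $o$ and $go$ lie outside both $\qq$ and $g\pp$. By (\ref{E:ss}), a hyperplane separating them meets neither $\qq'$ nor $g\pp'$. All but at most $d(o,x)+d(o,y)$ of these hyperplanes have $x$ on the side of $o$ and $gy$ on the side of $go$. Let $\mathcal U$ be the set of their half-spaces containing $go$. With $h=gf$ and $\kk=(\qq')^*$, each $\uu\in\mathcal U$ satisfies
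\[ h\kk=g\pp'\subset\uu\subsetneq\kk, \]
where the last inclusion is strict because $o\in\kk\setminus\uu$. It follows that the half-spaces $h^j\uu$, for $0\le j<n$ and $\uu\in\mathcal U$, are distinct. They all contain $h^no$ and miss $x$. Hence
\[ \ell_Z(h)\ge\#\mathcal U\ge|g|_Z-d(o,x)-d(o,y). \]
Summing over the factors gives the required inequality.
\end{proof}

\subsection{Matching the factors}

\begin{proposition}\label{P:factors}
We have $k=l$, and after reordering the factors, $\ell_{X_i}=\ell_{Y_i}$ on $\Gamma_0$ for every $i$.
\end{proposition}
\begin{proof}
Let $K$ be the stabilizer in $\Gamma_0$ of the base vertex $o_1\in X_1$. It acts cocompactly on the slice $\{o_1\}\times X_2\times\cdots\times X_k$, because two vertices of the slice in the same $\Gamma_0$--orbit are in the same $K$--orbit. By local finiteness, $K$ is commensurable with each of its conjugates. Let $C$ be the convex hull of $Ko'$ in $Y$, that is, the intersection of the half-spaces containing it. Then $C=C_1\times\cdots\times C_l$ with $C_j\subset Y_j$.

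\begin{claim}
$C$ lies in a bounded neighborhood of $Ko'$, and each $C_j$ is bounded or equal to $Y_j$.
\end{claim}
\begin{proof}[Proof of claim.]
Let $y$ lie on a combinatorial geodesic whose endpoints are within $r$ of $k_1o'$ and $k_2o'$, where $k_1,k_2\in K$. Choose $g\in\Gamma_0$ with $go'$ uniformly close to $y$. Then
\[ d_Y(k_1o',go')+d_Y(go',k_2o')-d_Y(k_1o',k_2o') \]
is bounded in terms of $r$. By Proposition~\ref{P:bounded}, so is the corresponding expression in $X$, which is at least $2|g|_{X_1}$. So $go$ is close to $Ko$, and therefore $y$ is close to $Ko'$, with a bound depending only on $r$.

It remains to see that $C$ is obtained from $Ko'$ by adjoining geodesics at most $\dim Y$ times, a fact due to Bowditch \cite{Bowditch}. Let $y\in C$, and let $\kk_1,\dots,\kk_p$ be the minimal half-spaces that contain $y$ and miss $o'$. Their hyperplanes cross pairwise, so $p\le\dim Y$. Choose $s_i\in Ko'\cap\kk_i$. Put $z_0=o'$, and let $z_i$ be the median of $z_{i-1},s_i,y$. Then $z_i$ lies on a geodesic from $z_{i-1}$ to $s_i$. The vertex $z_p$ lies in every $\kk_i$ and on a geodesic from $o'$ to $y$, so $z_p=y$. This proves the first assertion.

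Since $K$ is commensurable with its conjugates, it follows that $C_j$ and $gC_j$ are at finite Hausdorff distance for all $g\in\Gamma_0$. Suppose $C_j\neq Y_j$. Then $C_j$ misses a half-space, which by Lemma~\ref{L:fill} contains a strongly separated pair $\kk\subset\hh$. By Theorem~\ref{T:CS}(b), $gC_j\subset\kk$ for some $g$. Let $R$ be the Hausdorff distance between $C_j$ and $gC_j$. By (\ref{E:ss}), no hyperplane separates both two points of $C_j$ and two points of $gC_j$. So $C_j$ has diameter at most $2R$.
\end{proof}

Let $J(1)$ be the set of $j$ for which $C_j$ is bounded. By the claim, $Ko'$ is at finite Hausdorff distance from the slice through $o'$ spanned by the remaining factors. By Proposition~\ref{P:bounded}, the distance from $Ko$ to $gKo$ and the distance from $Ko'$ to $gKo'$ differ by a bounded amount. Thus, uniformly in $g\in\Gamma_0$,
\[ |g|_{X_1}=\sum_{j\in J(1)}|g|_{Y_j}+O(1). \]
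The same argument gives a set $J(i)$ for each $X_i$, and a set $I(j)$ for each $Y_j$ with $|g|_{Y_j}=\sum_{i\in I(j)}|g|_{X_i}+O(1)$. These sets are nonempty because the factors are unbounded.

If $j\in J(1)$ and $i\in I(j)$, then $|g|_{X_i}\le|g|_{X_1}+O(1)$. Since $K$ has unbounded orbits in every factor of $X$ other than $X_1$, this forces $i=1$. Hence $|g|_{Y_j}=|g|_{X_1}+O(1)$ for every $j\in J(1)$, and so $J(1)$ has exactly one element. The same holds for every factor of $X$ and of $Y$. Therefore $I$ and $J$ define inverse bijections, and corresponding factors have the same spectrum.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:end}

We first rebuild an irreducible complex from its current.

\begin{theorem}\label{T:irreducible}
If $X,Y\in\Cub(\Gamma)$ are irreducible and $\ell_X=\ell_Y$, then there is a $\Gamma$--equivariant cubical isomorphism $X\to Y$.
\end{theorem}
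\begin{proof}
By Theorem~\ref{T:currents}, each subset of $A$ is the trace of the same number of half-spaces in $X$ as in $Y$. By Proposition~\ref{P:traces}, these half-spaces form two finite totally ordered sets, so there is a unique order preserving bijection between them. Together these bijections give a bijection $\Phi$ from the half-spaces of $X$ to those of $Y$.

By uniqueness, $\Phi$ commutes with $\Gamma$ and with taking complements. By Proposition~\ref{P:traces}, $\Phi$ and its inverse preserve all inclusions. A finite dimensional $\CAT(0)$ cube complex is canonically determined by its half-spaces, together with inclusion and complementation \cite{Sageev,Roller}. So $\Phi$ is induced by an equivariant cubical isomorphism.
\end{proof}

\begin{lemma}\label{L:unique}
If $X\in\Cub(\Gamma)$, then a cubical automorphism $\phi$ of $X$ that commutes with $\Gamma$ is the identity.
\end{lemma}
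\begin{proof}
By cocompactness, $\phi$ moves vertices a distance at most some integer $D$. By (\ref{E:deep}), $\phi w$ never crosses $w$. Hyperplanes of different factors cross, so $\phi$ preserves each factor and we may work in one of them.

For any nest we have $\phi\hh_{n+D}\subset\hh_n$, so $\phi$ fixes every regular point. It therefore preserves the trace of each half-space on the set of all regular points. By Proposition~\ref{P:traces}, it fixes every half-space.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theoremmain}
If $X,Y\in\Cub(\Gamma)$ and $\ell_X=\ell_Y$, then there is a unique $\Gamma$--equivariant cubical isomorphism $X\to Y$.
\end{theoremmain}
\begin{proof}
Apply Theorem~\ref{T:irreducible} to the actions of $\Gamma_0$ on the pairs of factors given by Proposition~\ref{P:factors}. The product of the resulting maps is a $\Gamma_0$--equivariant isomorphism $\Phi\colon X\to Y$. By Lemma~\ref{L:unique}, applied to $\Gamma_0$, it is the only one. Since $\Gamma_0$ is normal, $g\Phi g^{-1}$ is also $\Gamma_0$--equivariant for every $g\in\Gamma$. Hence $g\Phi g^{-1}=\Phi$.
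\end{proof}

\section{Open questions}\label{sec:questions}

The two dihedral actions in the introduction are not cubically isomorphic, but they are conjugate by a translation of the line. We expect that this is the only kind of ambiguity that a Euclidean factor can cause.

\begin{conjecture}
Two proper, cocompact actions of a group on essential, hyperplane-essential $\CAT(0)$ cube complexes have the same marked length spectrum if and only if the complexes are equivariantly isometric for their $\ell^1$ metrics.
\end{conjecture}

In Section~\ref{sec:gaps} we relied on cocompactness to make hyperplane stabilizers large and to find a maximal hyperplane. The points added in the compactification by length functions in \cite{BF1} are actions on median spaces of finite rank, and these need not be cocompact.

\begin{question}
Which actions on irreducible median spaces of finite rank are determined by their marked length spectra?
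\end{question}

Proposition~\ref{P:gap} uses no group action and allows real weights. The main missing step is a substitute for Proposition~\ref{P:isolate}.

\begin{thebibliography}{AMS95}

\bibitem[AMS95]{AMS} H.~Abels, G.~A. Margulis and G.~A. Soifer. Semigroups containing proximal linear maps. {\em Israel J. Math.} 91 (1995).

\bibitem[BL18]{BL} A.~Bankovic and C.~J. Leininger. Marked-length-spectral rigidity for flat metrics. {\em Trans. Amer. Math. Soc.} 370 (2018), 1867--1884.

\bibitem[BF21]{BF1} J.~Beyrer and E.~Fioravanti. Cross ratios on $\CAT(0)$ cube complexes and marked length-spectrum rigidity. {\em J. London Math. Soc.} 104 (2021). arXiv:1903.02447.

\bibitem[BF22]{BF2} J.~Beyrer and E.~Fioravanti. Cross ratios and cubulations of hyperbolic groups. {\em Math. Ann.} 384 (2022).

\bibitem[Bow18]{Bowditch} B.~H. Bowditch. Convex hulls in coarse median spaces. Preprint, 2018.

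\bibitem[Bun71]{Buneman} P.~Buneman. The recovery of trees from measures of dissimilarity. In {\em Mathematics in the Archaeological and Historical Sciences}, Edinburgh University Press, 1971.

\bibitem[CS11]{CS} P.-E. Caprace and M.~Sageev. Rank rigidity for $\CAT(0)$ cube complexes. {\em Geom. Funct. Anal.} 21 (2011).

\bibitem[CM13]{ChM} R.~Charney and M.~Margolis. Length functions of 2-dimensional right-angled Artin groups. {\em Geom. Dedicata} 166 (2013).

\bibitem[CM87]{CuM} M.~Culler and J.~W. Morgan. Group actions on $\mathbb R$-trees. {\em Proc. London Math. Soc.} 55 (1987).

\bibitem[Fer18]{Fernos} T.~Fern\'os. The Furstenberg--Poisson boundary and $\CAT(0)$ cube complexes. {\em Ergodic Theory Dynam. Systems} 38 (2018).

\bibitem[Hag22]{Hagen} M.~Hagen. Large facing tuples and a strengthened sector lemma. {\em Tunis. J. Math.} 4 (2022).

\bibitem[HT19]{HT} M.~Hagen and N.~Touikan. Panel collapse and its applications. {\em Groups Geom. Dyn.} 13 (2019).

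\bibitem[Hag23]{Haglund} F.~Haglund. Isometries of $\CAT(0)$ cube complexes are semi-simple. {\em Ann. Math. Qu\'ebec} 47 (2023).

\bibitem[Neu54]{Neumann} B.~H. Neumann. Groups covered by permutable subsets. {\em J. London Math. Soc.} 29 (1954).

\bibitem[Ota90]{Otal} J.-P. Otal. Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative. {\em Ann. of Math.} 131 (1990).

\bibitem[PS09]{PS} P.~Papasoglu and E.~Swenson. Boundaries and JSJ decompositions of $\CAT(0)$-groups. {\em Geom. Funct. Anal.} 19 (2009).

\bibitem[Rol98]{Roller} M.~Roller. Poc sets, median algebras and group actions. Habilitationsschrift, Regensburg, 1998.

\bibitem[Sag95]{Sageev} M.~Sageev. Ends of group pairs and non-positively curved cube complexes. {\em Proc. London Math. Soc.} 71 (1995).

\end{thebibliography}

\end{document}
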